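\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}

\def\O{\mathcal O}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\Y{\mathcal Y}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\P{\mathbb P}
\def\A{\mathbb A}
\def\BS{{\rm BS}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\pg{\bar p_g}
\newcommand{\ul}{\underline}

\title{Growth and support of the structure constants\\
of Grothendieck polynomials of classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a growth theorem for the $K$-theoretic Schubert structure constants of
every flag variety $G/P$, and in particular for products of the Grothendieck
polynomials of Kirillov and Naruse. The constants lying above a given one in the
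left weak order are bounded by dimensions of spaces of sections on Schubert
varieties, for a weight read off from that constant and its immediate neighbours.
The bound holds for all subvarieties with rational singularities and is sharp in
that generality. For the functions $GP$ and $GQ$ it follows that the shapes in a
product form a convex set, and that a product is multiplicity free as soon as
its two lowest degrees are.
\end{abstract}

\section{Introduction}

Let $X=G/P$ be a complex flag variety, and let $\O^w\in K(X)$ be the class of the
structure sheaf of the Schubert variety $X^w$ of codimension $\ell(w)$. Write
\begin{equation}\label{eq:c}
\O^u\,\O^v=\sum_w(-1)^{\ell(w)-\ell(u)-\ell(v)}\,c_{u,v}^w\,\O^w .
\end{equation}
When $\ell(w)=\ell(u)+\ell(v)$, the number $c_{u,v}^w$ is a classical triple
intersection number. M. Brion \cite{Br1} proved that $c_{u,v}^w\ge0$ in all
degrees.

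For the classical groups, polynomial representatives of the cohomology classes
were constructed by S. Billey and M. Haiman \cite{BH} and by S. Fomin and
A. N. Kirillov \cite{FK}. In $K$-theory, T. Ikeda and H. Naruse \cite{IN} found the
functions $GP_\lambda$ and $GQ_\lambda$ for the maximal isotropic Grassmannians.
A. N. Kirillov and H. Naruse \cite{KN} then defined double Grothendieck
polynomials $\G_w(a,b;x)$ for all $w$ of types $B,C,D$. By
\cite[Theorem 2, Corollary 2]{KN}, at $b=0$ they satisfy
$$\G_u\,\G_v=\sum_w\beta^{\ell(w)-\ell(u)-\ell(v)}\,c_{u,v}^w\,\G_w ,$$
where $c_{u,v}^w$ is the constant of $G/B$ in any rank containing $u,v,w$.
The purpose of these constructions is to understand the constants.

In the lowest degree there has been much recent progress in type $A$. T. Lam
\cite{La} and H. Spink and V. Tewari \cite{ST} gave positive formulas, and
R. Hodges and H. Yin \cite{HY} gave a counting rule in $\#P$. Less is known about
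which terms of higher degree occur in \eqref{eq:c}, and how large they can be.
For ordinary Grassmannians A. Buch \cite{Bu} gave a tableau rule, and deduced that
a shape occurring above the lowest degree contains an occurring shape with one box
fewer. For subvarieties that are multiplicity free in cohomology, A. Knutson
\cite{Kn} expressed the $K$-class by a M\"obius function. For supports of
$K$-polynomials in the monomial basis, see \cite{CCMM,CR}.

In this paper we show that, in every type, the higher terms are strongly
constrained by the lower ones. Suppose that general translates of $X^u$, $X^v$
and the opposite Schubert variety $X_x$ have a common point. We define a dominant
weight $\Lambda$ whose coordinates are numbers $c_{u,v}^{s_ix}$, $c_{u,v}^x$ or
$0$. We prove that
\begin{equation}\label{eq:intro}
c_{u,v}^{yx}\ \le\ \dim H^0\bigl(\overline{ByB/B},\,L_{\Lambda-\rho}\bigr)
\qquad\text{if }y\ne e,\ \ \ell(yx)=\ell(y)+\ell(x).
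\end{equation}
For regular $\Lambda$ the right side is the dimension of a Demazure module. One
may view \eqref{eq:intro} as an analogue for flag varieties of Macaulay's bound
\cite{Ma} on the growth of Hilbert functions. Theorem \ref{thm:main} is more
general: all indices may move, there may be any number of factors, and one factor
may be any subvariety with rational singularities. It has the following
consequences.

\begin{enumerate}
\item[(1)] The nonzero constants form a convex set for the left weak order, in
all three indices at once.
\item[(2)] Each inversion of $y$ gives a linear inequality that is necessary for
$c_{u,v}^{yx}\neq0$.
\item[(3)] The constants are submultiplicative along commuting reflections.
\item[(4)] A product of two functions $GP$, or of two functions $GQ$, is
multiplicity free if and only if its two lowest degrees are.
\end{enumerate}

We do not obtain a counting rule in $\#P$ for types $B,C,D$ or for $K$-theory.
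That problem is left open here. Our results are inequalities and vanishing
theorems, and they concern the nonequivariant constants.

The proof starts from Brion's description of a constant as the dimension of a
space of logarithmic forms. We let the reference flags vary. The forms then give
one torsion-free sheaf on a product of flag varieties, from which all constants
above $x$ can be recovered. This sheaf is weakly positive by the theorems of
Viehweg, Campana and Fujino \cite{Vi,Ca,Fu}. Its determinant is given by the
neighbouring constants, and comparing its sections with those of its determinant
gives the bound.

\subsection{Organization}
Section 2 fixes the notation. Section 3 recalls the facts that we quote and proves
three lemmas. In Section 4 we construct the sheaf of logarithmic forms and compute
its determinant. Section 5 contains the main theorem and its consequences, and
Section 6 treats Grassmannian elements.

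\section{Definitions and Notations}

Let $G$ be a simply connected complex semisimple group, $B$ a Borel subgroup and
$W$ the Weyl group. We write $\alpha_i$, $s_i$, $P_i$ for the simple roots, simple
reflections and minimal parabolic subgroups. The line bundle $L_\Lambda$ on $G/B$
has degree $\langle\Lambda,\alpha_i^\vee\rangle$ on $P_i/B$, and $\rho$ is the sum
of the fundamental weights. We abbreviate $h^0=\dim H^0$.

Fix $P\supset B$ and put $X=G/P$. Let $W^P$ be the set of minimal coset
representatives. For $w\in W^P$ put
$$C_w=BwP/P,\qquad X_w=\overline{C_w},\qquad X^w=\overline{B^-wP/P},$$
and $\O_w=[\O_{X_w}]$. We write $x\le_Lw$ if $w=yx$ with
$\ell(w)=\ell(y)+\ell(x)$. This is the left weak order.

For $x\in W^P$, an index $i$ is of exactly one of three kinds. It is an
\emph{ascent} if $s_ix>x$ and $s_ix\in W^P$, a \emph{descent} if $s_ix<x$, and
\emph{neutral} if $s_ixP=xP$. The variety $X_x$ is $P_i$-stable unless $i$ is an
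ascent. The cell $C_x$ is $P_i$-stable if $i$ is neutral.

Fix an irreducible closed subvariety $Z\subset X$ with rational singularities,
a resolution $\tilde Z\to Z$, and an integer $k\ge0$.

\begin{defn}
For $\bx=(x_0,x_1,\dots,x_k)\in(W^P)^{k+1}$ put
$$e(\bx)=\dim Z+\sum_{j=0}^k\ell(x_j)-(k+1)\dim X .$$
Define integers $N(\bx)$ by
$$[\O_Z]\,\O_{x_1}\cdots\O_{x_k}=\sum_{x_0\in W^P}(-1)^{e(\bx)}N(\bx)\,\O^{x_0}.$$
We call $\bx$ \emph{feasible} if $Z\cap g_0X_{x_0}\cap\dots\cap g_kX_{x_k}$ is
nonempty for general $g=(g_0,\dots,g_k)\in G^{k+1}$.
\end{defn}

Let $u^\vee\in W^P$ represent $w_0u$, so that $X^u=w_0X_{u^\vee}$. The map
$u\mapsto u^\vee$ reverses $\le_L$. For $Z=X$ and $k=2$ we have
\begin{equation}\label{eq:dict}
c_{u,v}^w=N(w,u^\vee,v^\vee).
\end{equation}
We call $(u,v,w)$ feasible if $(w,u^\vee,v^\vee)$ is.

\begin{defn}\label{def:weights}
Let $s_i^{(j)}\bx$ be the tuple obtained by replacing $x_j$ with $s_ix_j$. Define
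weights $\Lambda_0,\dots,\Lambda_k$, depending on $\bx$, by
$$\langle\Lambda_0,\alpha_i^\vee\rangle=
\begin{cases}
N(s_i^{(0)}\bx)&\text{if $i$ is an ascent of }x_0,\\
N(\bx)&\text{if $i$ is a descent of }x_0,\\
0&\text{if $i$ is neutral for }x_0,
\end{cases}$$
and, for $j\ge1$,
$$\langle\Lambda_j,\alpha_i^\vee\rangle=
\begin{cases}
N(\bx)+N(s_i^{(j)}\bx)&\text{if $i$ is an ascent of }x_j,\\
0&\text{otherwise.}
\end{cases}$$
\end{defn}

\begin{defn}
For $y\in W$ let $S_y=\overline{ByB/B}\subset G/B$. For a weight $\Lambda$ put
$$d_y(\Lambda)=h^0(S_y,L_{\Lambda-\rho}),\qquad
d'_y(\Lambda)=h^0(S_y,\omega_{S_y}\otimes L_\Lambda).$$
\end{defn}

Both numbers equal $1$ for $y=e$. If $\Lambda-\rho$ is dominant, then
$d_y(\Lambda)$ is the dimension of the Demazure module of extremal weight
$y(\Lambda-\rho)$.

\section{Basic Properties}

For a word $\ul y=(i_1,\dots,i_m)$ let
$$\BS(\ul y)=P_{i_1}\times^B\cdots\times^BP_{i_m}/B$$
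be the Bott--Samelson variety. Its boundary $D=D_1+\dots+D_m$ has simple normal
crossings. We write $\theta$ for its map to $G/B$ and also for its map to $X$.
Pullbacks of $L_\Lambda$ are again denoted by $L_\Lambda$. We use the following
facts, for which see \cite{Br2,BK,LT}.

\begin{enumerate}
\item[(B1)] $\omega_{\BS(\ul y)}(D)=L_{-\rho}$.
\item[(B2)] If $\ul y$ is a reduced word for $y$, then $\BS(\ul y)\to S_y$ is a
rational resolution. The $D_l$ form a basis of the Picard group, and
$$L_\Lambda=\O\Bigl(\sum_l\langle\Lambda,\gamma_l^\vee\rangle D_l\Bigr),\qquad
\gamma_l=s_{i_m}\cdots s_{i_{l+1}}\alpha_{i_l}.$$
The bundle $\O(\sum n_lD_l)$ has a nonzero section if and only if all $n_l\ge0$.
In particular every pseudoeffective line bundle has a nonzero section.
\item[(B3)] If $\ul x$ is a reduced word for $x\in W^P$, then $\BS(\ul x)\to X_x$
is a rational resolution, and it identifies the complement of $D$ with $C_x$. For
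$v\in W^P$ we have $\chi\bigl(\O^v\cdot\theta_*[\O(-D)]\bigr)=\delta_{v,x}$.
\end{enumerate}

We also need two general theorems.

\begin{enumerate}
\item[(LG)] (Iitaka \cite[Chapter 11]{Ii}.) Let $V$ be a variety. Let $Y$ be smooth
and projective and $\Delta\subset Y$ a reduced simple normal crossing divisor, with
a proper birational morphism $Y\setminus\Delta\to V$. Then the logarithmic genus
$\pg(V)=h^0(\omega_Y(\Delta))$ depends only on $V$. For reducible $V$ we sum over
the components. We have $\pg(\A^1\times V)=0$.
\item[(WP)] (Campana \cite{Ca}, Fujino \cite[Theorem 1.1]{Fu}, extending Viehweg
\cite{Vi}.) Let $f:Y\to S$ be a surjective morphism of smooth connected projective
varieties, and let $\Delta$ be a reduced simple normal crossing divisor on $Y$.
Then $f_*\omega_{Y/S}(\Delta)$ is weakly positive. Direct sums of weakly positive
sheaves are weakly positive. Every torsion-free quotient of a weakly positive sheaf
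has pseudoeffective determinant.
\end{enumerate}

The word ``general'' always refers to a dense open subset of $G^{k+1}$ on which
Kleiman's theorem \cite{Kl} holds for the finitely many strata and closed subsets
under discussion. For words $\ul x_0,\dots,\ul x_k$ and general $g$, put
$$Y(\ul x_0,\dots,\ul x_k)=\tilde Z\times_X\BS(\ul x_0)\times_X\cdots\times_X\BS(\ul x_k),$$
where $\BS(\ul x_j)$ maps to $X$ by $g_j\theta$. Let $\Delta$ be the pullback of
the boundary of $\BS(\ul x_0)$ only. Then this variety is smooth and projective,
possibly disconnected or empty, and $\Delta$ is reduced with simple normal
crossings.

The next lemma is Brion's \cite{Br1}. We include the proof in the form we need.

\begin{lem}\label{lem:brion}
Let $\ul x_j$ be reduced words for the entries of $\bx$, and let
$Y=Y(\ul x_0,\dots,\ul x_k)$. Then $H^q(Y,\omega_Y(\Delta))=0$ for $q>0$, and
$N(\bx)=h^0(\omega_Y(\Delta))$.
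\end{lem}

\begin{proof}
The variety $Y$ is empty or of pure dimension $e(\bx)$. The fibre product is
transverse, and $G$ acts trivially on $K(X)$. So (B3) gives
$$\chi(\O_Y(-\Delta))
=\chi\bigl([\O_Z]\O_{x_1}\cdots\O_{x_k}\cdot\theta_*[\O(-D)]\bigr)
=(-1)^{e(\bx)}N(\bx).$$
By Serre duality, $\chi(\omega_Y(\Delta))=N(\bx)$.

An ample line bundle on $X$ has an extremal weight section whose zero set in
$X_{x_0}$ is $X_{x_0}\setminus C_{x_0}$. Its translate by $g_0$ pulls back to a
divisor $A=\sum b_l\Delta_l$ on $Y$, where $\Delta_l$ is the pullback of $D_l$ and
all $b_l>0$. By Kleiman's theorem, no component of $Y$ lies over the exceptional
locus of one of the resolutions. So $Y\to X$ is generically finite on each
component, and $A$ is nef and big there. For small rational $\epsilon>0$ we have
$$\Delta=\epsilon A+\sum_l(1-\epsilon b_l)\Delta_l,\qquad 0<1-\epsilon b_l<1 .$$
The Kawamata--Viehweg theorem gives the vanishing.
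\end{proof}

In particular $N(\bx)\ge0$, and $N(\bx)>0$ only if $\bx$ is feasible.

\begin{lem}\label{lem:feas}
The triple $(u,v,w)$ is feasible if and only if there is $z\le w$ in the Bruhat
order with $\ell(z)=\ell(u)+\ell(v)$ and $c_{u,v}^z>0$.
\end{lem}

\begin{proof}
General translates meet properly. So feasibility means that the effective class
$$[X^u][X^v][X_w]=\sum_{\ell(z)=\ell(u)+\ell(v)}c_{u,v}^z\,[X^z\cap X_w]$$
is nonzero. The variety $X^z\cap X_w$ is nonempty exactly when $z\le w$.
\end{proof}

\begin{lem}\label{lem:det}
Let $T$ be a smooth connected projective variety on which every pseudoeffective
line bundle has a nonzero section. Let $\W$ be a weakly positive torsion-free sheaf
on $T$, and let $A$ be a line bundle with $h^0(A)\ge2$. Then
$$h^0(\W\otimes A^{-1})\le h^0(\det\W\otimes A^{-1}).$$
\end{lem}

\begin{proof}
Put $\F=\W\otimes A^{-1}$. We may assume $H^0(\F)\ne0$. Choose sections
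$\sigma_1,\dots,\sigma_r$ forming a basis of the span of $H^0(\F)$ over the function
field of $T$. Let $\F_l\subset\F$ be the saturation of the subsheaf generated by
$\sigma_1,\dots,\sigma_l$. Then $H^0(\F)=H^0(\F_r)$.

The quotient $\F_l/\F_{l-1}$ is torsion-free of rank one. Its double dual $M_l$ is
a line bundle, and $\sigma_l$ gives a nonzero section of it. Hence
\begin{equation}\label{eq:filt}
h^0(\F)\le\sum_{l=1}^rh^0(M_l).
\end{equation}
The sheaf $\W/(\F_r\otimes A)$ is a torsion-free quotient of $\W$, possibly zero.
So its determinant $E$ is pseudoeffective, and $h^0(E)\ge1$. Taking determinants
along the filtration gives
$$\det\W\otimes A^{-1}=E\otimes A^{r-1}\otimes M_1\otimes\cdots\otimes M_r .$$
For line bundles $M,M'$ with nonzero sections on an irreducible projective variety,
Hopf's lemma says that $h^0(M\otimes M')-1\ge(h^0(M)-1)+(h^0(M')-1)$. Therefore
$$h^0(\det\W\otimes A^{-1})-1\ \ge\ (r-1)+\sum_{l=1}^r\bigl(h^0(M_l)-1\bigr).$$
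Together with \eqref{eq:filt} this proves the lemma.
\end{proof}

\section{The sheaf of logarithmic forms}

In this section we fix a feasible tuple $\bx$ and reduced words $\ul x_j$ for its
entries. Put $S=(G/B)^{k+1}$ and
$$M_j=G\times^B\BS(\ul x_j),\qquad
\Y=\tilde Z\times_XM_0\times_X\cdots\times_XM_k .$$

The map $M_j\to X$ is $G$-equivariant, so it is a fibration which is smooth on
every boundary stratum. Its fibre is the quotient by $B$ of a principal $P$-bundle
over $\BS(\ul x_j)$, and is thus irreducible. It follows that $\Y$ is smooth,
projective and irreducible. The boundary of $M_0$ pulls back to a simple normal
crossing divisor $\Delta_\Y$. The projection $\pi:\Y\to S$ has general fibre
$Y(\ul x_0,\dots,\ul x_k)$, and it is surjective because $\bx$ is feasible.

\begin{defn}
We put $\V=\pi_*\,\omega_{\Y/S}(\Delta_\Y)$.
\end{defn}

This sheaf is torsion-free, and its rank is $N(\bx)$ by Lemma \ref{lem:brion}.

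Let $\ul y_0,\dots,\ul y_k$ be words, some of which may be empty. Put
$T=\prod_j\BS(\ul y_j)$, and let $\tau:T\to S$ be the product of the maps
$g_j\theta$, for general $g$. The pullback of $M_j\to G/B$ to $\BS(\ul y_j)$ is the
Bott--Samelson variety of the concatenation $\ul y_j\ul x_j$. Thus
$$Y:=T\times_S\Y=Y(\ul y_0\ul x_0,\dots,\ul y_k\ul x_k).$$
Let $p:Y\to T$ be the projection. The boundary of $Y$ is $\Delta=\Delta'+p^*D^0$,
where $\Delta'$ is the pullback of $\Delta_\Y$ and $D^0$ is the pullback to $T$ of
the boundary of $\BS(\ul y_0)$.

\begin{prop}\label{prop:restrict}
The sheaf $\V_T=\tau^*\V$ is torsion-free of rank $N(\bx)$ and weakly positive.
Moreover $\det\V_T=\tau^*\det\V$, and
\begin{equation}\label{eq:push}
p_*\,\omega_Y(\Delta)=\V_T\otimes\omega_T(D^0).
\end{equation}
\end{prop}

\begin{proof}
The fibre product is transverse, so $\omega_{Y/T}(\Delta')$ is the pullback of
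$\omega_{\Y/S}(\Delta_\Y)$. The action map $G^{k+1}\times T\to S$ is flat. Apply
flat base change to it, and then generic base change over $G^{k+1}$. For general
$g$ this gives
$$\V_T=p_*\,\omega_{Y/T}(\Delta').$$
The projection formula now gives \eqref{eq:push}.

Since $\Y$ is irreducible and $\pi$ is surjective, $\pi$ is smooth on a dense open
subset $\Y^\circ$. By Kleiman's theorem every component of $Y$ meets the preimage
of $\Y^\circ$, where $p$ is smooth. So every component of $Y$ dominates $T$. Hence
$\V_T$ is torsion-free, and it is weakly positive by (WP), applied to each
component.

Finally, $\V$ is locally free outside a closed subset of codimension at least two.
For general $g$ the preimage of this subset in $T$ also has codimension at least
two. This gives the assertions on the rank and the determinant.
\end{proof}

\begin{prop}\label{prop:det}
We have $\det\V=L_{\Lambda_0}\boxtimes\cdots\boxtimes L_{\Lambda_k}$, with the
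weights of Definition \ref{def:weights}.
\end{prop}

\begin{proof}
Fix $i$ and $j$. Take $\ul y_j=(i)$ and let the other words be empty, so that
$T=\P^1$. We must compute $\delta=\deg\V_T$. By weak positivity, $\V_T$ is a sum of
line bundles of nonnegative degree. Hence
\begin{equation}\label{eq:deg}
\delta=h^0(\V_T(-1)).
\end{equation}
Put $V=Z\cap g_0C_{x_0}\cap g_1X_{x_1}\cap\dots\cap g_kX_{x_k}$. Below we use (LG)
for maps induced by the resolutions of $Z$ and of the $X_{x_l}$ with $l\ge1$. These
maps are proper, and by Kleiman's theorem they are birational on every component.

\medskip
\noindent\emph{The case $j=0$.} Here $\omega_T(D^0)=\O(-1)$, so
$\delta=h^0(\omega_Y(\Delta))$ by \eqref{eq:push} and \eqref{eq:deg}. The complement
of the boundary in $\BS(i\,\ul x_0)$ is $Bs_iB\times^BC_{x_0}$. By (LG), $\delta$
does not depend on the choice of the reduced word $\ul x_0$.

If $i$ is an ascent of $x_0$, Lemma \ref{lem:brion} gives $\delta=N(s_i^{(0)}\bx)$.

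If $i$ is neutral, then $P_i$ acts on $C_{x_0}$. So $Bs_iB\times^BC_{x_0}$ is
isomorphic over $X$ to $\A^1\times C_{x_0}$, and $\delta=\pg(\A^1\times V)=0$.

If $i$ is a descent, choose $\ul x_0$ to begin with $i$. Then $P_i$ acts on
$\BS(\ul x_0)$, and $[h,b]\mapsto(hB,hb)$ is an isomorphism
$$\BS(i\,\ul x_0)=P_i\times^B\BS(\ul x_0)\ \cong\ \P^1\times\BS(\ul x_0)$$
over $X$. It carries the boundary to the sum of three parts:
\begin{itemize}
\item the divisor $\{pt\}\times\BS(\ul x_0)$;
\item the graph of the first projection $\BS(\ul x_0)\to P_i/B$, which has class
$\O(1)\boxtimes\O(D_1)$;
\item the divisors $\P^1\times D_l$ for $l\ge2$.
\end{itemize}
Thus $Y=\P^1\times Y_\bx$ with $Y_\bx=Y(\ul x_0,\dots,\ul x_k)$, and
$\omega_Y(\Delta)=\O_{\P^1}\boxtimes\omega_{Y_\bx}(\Delta)$. By Lemma
\ref{lem:brion}, $\delta=N(\bx)$.

\medskip
\noindent\emph{The case $j\ge1$.} Here $D^0=0$, and
$p_*\omega_Y(\Delta)=\V_T(-2)$.

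Suppose that $i$ is an ascent of $x_j$. By the Leray spectral sequence
$H^1(\V_T(-2))$ embeds in $H^1(\omega_Y(\Delta))$, which vanishes by Lemma
\ref{lem:brion}. So
$$N(s_i^{(j)}\bx)=h^0(\V_T(-2))=\chi(\V_T(-2))=\delta-N(\bx).$$

Otherwise $X_{x_j}$ is $P_i$-stable, and $Bs_iB\times^BX_{x_j}$ is isomorphic over
$X$ to $\A^1\times X_{x_j}$. Let $F$ be the fibre of $p$ over the boundary point of
$T$. The divisor $\Delta+F$ has simple normal crossings, and its complement maps
properly and birationally to $\A^1\times V$. By \eqref{eq:deg} and (LG),
$\delta=h^0(\omega_Y(\Delta+F))=0$.
\end{proof}

\section{Main results}

\begin{thm}\label{thm:main}
Let $\bx$ be feasible, with weights $\Lambda_0,\dots,\Lambda_k$. Let
$y_0,\dots,y_k\in W$, not all equal to $e$, satisfy $y_jx_j\in W^P$ and
$\ell(y_jx_j)=\ell(y_j)+\ell(x_j)$. Put $\by\bx=(y_0x_0,\dots,y_kx_k)$. Then
$$N(\by\bx)\ \le\ d_{y_0}(\Lambda_0)\prod_{j=1}^kd'_{y_j}(\Lambda_j).$$
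If $N(\bx)=0$, then $N(\by\bx)=0$.
\end{thm}

\begin{proof}
Choose reduced words $\ul y_j$ and use the notation of Section 4. The words
$\ul y_j\ul x_j$ are reduced. So Lemma \ref{lem:brion} and \eqref{eq:push} give
\begin{equation}\label{eq:exact}
N(\by\bx)=h^0\bigl(T,\V_T\otimes A^{-1}\bigr),\qquad A^{-1}=\omega_T(D^0).
\end{equation}
If $N(\bx)=0$, then $\V_T$ is torsion-free of rank zero and hence vanishes.

The variety $T$ is the Bott--Samelson variety of a nonempty reduced word for the
group $G^{k+1}$. By (B2), its pseudoeffective line bundles have nonzero sections.
By (B1),
$$A=L_\rho\boxtimes L_\rho(D)\boxtimes\cdots\boxtimes L_\rho(D).$$
Since $L_\rho$ is very ample on $G/B$ and some $S_{y_j}$ has positive dimension,
$h^0(A)\ge2$. By Proposition \ref{prop:restrict} we may apply Lemma \ref{lem:det} to
$\V_T$. With Proposition \ref{prop:det} and the K\"unneth formula it gives
$$N(\by\bx)\le h^0\bigl(\BS(\ul y_0),L_{\Lambda_0-\rho}\bigr)
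\prod_{j=1}^kh^0\bigl(\BS(\ul y_j),\omega\otimes L_{\Lambda_j}\bigr).$$
The resolutions $\BS(\ul y_j)\to S_{y_j}$ are rational, so these factors are
$d_{y_0}(\Lambda_0)$ and $d'_{y_j}(\Lambda_j)$.
\end{proof}

For $k=0$, the following example shows that the function $d_y(\Lambda)$ cannot be
replaced by a smaller one.

\begin{exam}
Let $\Lambda\ne0$ be a dominant weight of $G$. Consider the flag variety
$\P^1\times G/B$ of $SL_2\times G$, and let $s$ be the reflection of $SL_2$. Let $Z$
be a general divisor of $\O(1)\boxtimes L_\Lambda$. It is smooth and irreducible,
and $N(s)=1$.

For $y\in W$, the variety $Y(\ul y\,s)$ is a divisor of $\O(1)\boxtimes L_\Lambda$
in $\P^1\times\BS(\ul y)$. The logarithmic canonical bundle of this product is
$\O(-1)\boxtimes L_{-\rho}$, which has no cohomology. The adjunction sequence gives
$$N(ys)=h^0(\O\boxtimes L_{\Lambda-\rho})=d_y(\Lambda).$$
In particular $N(s_is)=\langle\Lambda,\alpha_i^\vee\rangle$, so the weight
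$\Lambda_0$ attached to $s$ restricts to $\Lambda$ on $G$. Equality therefore holds
in Theorem \ref{thm:main} for all $y\in W\setminus\{e\}$ simultaneously.
\end{exam}

We now specialize to structure constants by \eqref{eq:dict}. The statements below
apply in particular to the polynomials $\G_w$ of types $B,C,D$ at $b=0$.

\begin{thm}\label{thm:convex}
Suppose that $c_{u,v}^w\ne0$, and let $u',v',w'\in W^P$ satisfy
$$u\le_Lu',\qquad v\le_Lv',\qquad w'\le_Lw.$$
Then $c_{u',v'}^{w'}\ne0$ if and only if there is $z\le w'$ with
$\ell(z)=\ell(u')+\ell(v')$ and $c_{u',v'}^z\ne0$. In particular the triples with
nonzero constant form a convex subset for the order
$\ge_L\times\ge_L\times\le_L$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:feas} the condition on $z$ says that $(u',v',w')$ is feasible,
and this is necessary. It is sufficient by the last assertion of Theorem
\ref{thm:main}. For convexity, note that a triple with nonzero constant is
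feasible, and that feasibility persists when the three Schubert varieties are
enlarged.
\end{proof}

\begin{thm}\label{thm:growth}
Let $(u,v,x)$ be feasible, and let $\Lambda=\Lambda_0$ be the weight attached to
$(x,u^\vee,v^\vee)$. Let $w=yx\in W^P$ with $y\ne e$ and
$\ell(w)=\ell(y)+\ell(x)$. Then $c_{u,v}^w\le d_y(\Lambda)$. Moreover the following
hold.
\begin{enumerate}
\item[(1)] If $c_{u,v}^w\ne0$, then
$\langle\Lambda,\gamma^\vee\rangle\ge\langle\rho,\gamma^\vee\rangle$ for every
positive root $\gamma$ with $y\gamma<0$.
\item[(2)] If $y=s_{i_1}\cdots s_{i_m}$ is a product of distinct commuting simple
reflections, then
$$c_{u,v}^w\le\prod_{l=1}^mc_{u,v}^{s_{i_l}x}.$$
\item[(3)] Let $m\ge1$. Suppose that $c_{u,v}^x\le m$, and that
$c_{u,v}^{s_ix}\le m$ for all ascents $i$ of $x$. Then $c_{u,v}^w\le d_y(m\rho)$.
For $m=1$ this says that $c_{u,v}^w\le1$.
\end{enumerate}
\end{thm}

\begin{proof}
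The first bound is Theorem \ref{thm:main} with $y_1=y_2=e$.

(1) The bundle $L_{\Lambda-\rho}$ has a nonzero section on $\BS(\ul y)$. The roots
$\gamma_l$ in (B2) are the positive roots made negative by $y$, so (B2) gives the
inequalities.

(2) Each $i_l$ is an ascent of $x$, and $S_y=(\P^1)^m$. Thus
$d_y(\Lambda)=\prod_l\langle\Lambda,\alpha_{i_l}^\vee\rangle$.

(3) The weight $m\rho-\Lambda$ is dominant, so its line bundle has a nonzero section
on $S_y$. Multiplication by this section gives $d_y(\Lambda)\le d_y(m\rho)$.
Finally $d_y(\rho)=h^0(\O_{S_y})=1$.
\end{proof}

\section{Grassmannian elements}

Let $F_\lambda$ denote one of three families: the stable Grothendieck polynomials
$G_\lambda$ indexed by partitions, or the functions $GP_\lambda$ or $GQ_\lambda$
indexed by strict partitions. We use shifted diagrams for strict partitions. Write
$$F_\lambda F_\mu=\sum_\nu\beta^{|\nu|-|\lambda|-|\mu|}f_{\lambda\mu}^\nu F_\nu .$$
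By \cite{Bu,IN}, $f_{\lambda\mu}^\nu$ is a structure constant \eqref{eq:c} of any
sufficiently large Grassmannian, maximal odd orthogonal Grassmannian or Lagrangian
Grassmannian, respectively. The constants with $|\nu|=|\lambda|+|\mu|$ are those of
the Schur functions $s_\lambda$, $P_\lambda$ or $Q_\lambda$. We call a shape of this
size with nonzero coefficient a \emph{classical term} of $(\lambda,\mu)$.

Adding a box to a shape multiplies the Grassmannian element on the left by the
simple reflection of its diagonal. So inclusion of shapes, the Bruhat order and
$\le_L$ all agree (cf. \cite{St}). Distinct boxes that can be added to the same
shape give commuting reflections.

\begin{cor}\label{cor:grass}
For each of the three families the following hold.
\begin{enumerate}
\item[(1)] Let $f_{\lambda\mu}^\nu\ne0$, and let $\lambda\subset\lambda'$,
$\mu\subset\mu'$, $\nu'\subset\nu$. Then $f_{\lambda'\mu'}^{\nu'}\ne0$ if and only if
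$\nu'$ contains a classical term of $(\lambda',\mu')$. In particular every shape
between two shapes occurring in $F_\lambda F_\mu$ also occurs.
\item[(2)] All coefficients of $F_\lambda F_\mu$ are at most $1$ if and only if
those with $|\nu|\le|\lambda|+|\mu|+1$ are.
\item[(3)] Let $\kappa$ contain a classical term of $(\lambda,\mu)$. Let
$b_1,\dots,b_m$, with $m\ge1$, be distinct boxes each of which can be added to
$\kappa$. Then
$$f_{\lambda\mu}^{\kappa\cup\{b_1,\dots,b_m\}}\le\prod_{l=1}^mf_{\lambda\mu}^{\kappa\cup\{b_l\}}.$$
\item[(4)] Let $\kappa\neq\emptyset$ contain a classical term of $(\lambda,\mu)$.
Let $\kappa(m)$ be obtained by adding $m\ge1$ boxes to its first row. Then
$$f_{\lambda\mu}^{\kappa(m)}\le\binom{f_{\lambda\mu}^{\kappa(1)}}{m}.$$
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is Theorem \ref{thm:convex}, and part (3) is Theorem \ref{thm:growth} (2).

For (2), every shape $\nu$ that occurs contains a classical term $\kappa$, by Lemma
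\ref{lem:feas}. If $\nu\ne\kappa$, apply Theorem \ref{thm:growth} (3) with $m=1$ to
the Grassmannian element of $\kappa$.

For (4), we have $y=s_{i+m-1}\cdots s_i$, and these reflections form a diagram of
type $A_m$. The index $i$ is an ascent of $\kappa$ and the others are neutral. So on
$\BS(\ul y)$ the bundle $L_\Lambda$ is the pullback of $\O(f)$, where
$f=f_{\lambda\mu}^{\kappa(1)}$, under the birational morphism
$\varphi:\BS(\ul y)\to\P^m$. This morphism identifies the complement of $D$ with the
complement of a hyperplane $H$. Hence $\varphi_*\omega(D)=\omega_{\P^m}(H)=\O(-m)$.
By (B1),
$$d_y(\Lambda)=h^0(\P^m,\O(f-m))=\binom fm.\qedhere$$
\end{proof}

\begin{exam}
In one variable, $GQ_r(x)=(2x+\beta x^2)x^{r-1}$, and $GQ_\nu(x)=0$ when $\nu$ has
more than one row. So the one-row part of $GQ_1^2$ is $2GQ_2+\beta\,GQ_3$, and
equality holds in Corollary \ref{cor:grass} (4) for $\kappa=(2)$ and all $m$.

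In type $A$, the shapes in $G_1G_\mu$ are obtained by adding a nonempty set of
addable boxes to $\mu$, each with coefficient $1$ \cite{Bu}. If $\kappa$ is $\mu$
with one box added and $b_1,\dots,b_m$ are further addable boxes of $\mu$, then
equality holds in Corollary \ref{cor:grass} (3).
\end{exam}

\end{document}
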